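\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand\themthm{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
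\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Analytic manifolds of finite volume]{Isometry groups of simply connected analytic indefinite manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C50; Secondary 53C30, 57S20}

\begin{abstract}
Let $M$ be a simply connected real analytic pseudo-Riemannian manifold of finite volume and metric index $\ell$. We assume neither homogeneity nor completeness. We prove that, up to finite index, the isometry group of $M$ is a closed subgroup of $L\ltimes\RR^d$, where $L$ is compact and $d=\ell(\ell-1)/2$. This value of $d$ is optimal for every $\ell$. Compact manifolds attain it exactly for $\ell=0,1,2,3,7$. We deduce an explicit description of all homogeneous $M$. Finally, for compact $M$ and for homogeneous $M$, we list the signatures in which the isometry group can be non-compact.
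\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this article is the isometry group of a simply connected pseudo-Riemannian manifold $M$ of finite volume. Baues, Globke and Zeghib \cite[Theorem A]{BGZ1} (see also \cite{BGZ2}) proved that if $M$ is homogeneous, then $M$ is compact, and $\Iso(M)^\circ$ has abelian radical and a compact transitive Levi factor. They also showed that $\Iso(M)$ is then compact if the metric index is at most two. For compact analytic $M$, Gromov \cite[\S\S3.5, 3.7]{gromov} showed that $\Iso(M)$ is a compact extension of an abelian group, with finitely many components and compact orbits; see also An \cite{an}. D'Ambra \cite{dambra} proved that this group is compact in the Lorentzian case, and that it need not be compact in signature $(7,2)$.

Homogeneous spaces are analytic, and we keep only analyticity. Our first result gives the structure of the isometry group in this generality, together with the optimal bound for its non-compact part.

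\begin{restatable}{mthm}{thmA}\label{mthm:main}
Let $M$ be a connected, simply connected, real analytic pseudo-Riemannian manifold of finite volume and metric index $\ell$. Put $d=\ell(\ell-1)/2$.
\begin{enumerate}
\item An open subgroup of finite index in $\Iso(M)$ is isomorphic to a closed subgroup of $L\ltimes\RR^d$, for some compact Lie group $L$.
\item Suppose that the central elements of the Lie algebra of Killing fields are complete. This holds if $M$ is homogeneous, compact or geodesically complete. Then
\[
\Iso(M)=L\ltimes V,\qquad \dim V\leq d,
\]
with $L$ compact and $V$ a vector group. There is a torus $T\subseteq L$, central in $\Iso(M)^\circ$, such that every $V$-orbit lies in a $T$-orbit. In particular, $\Iso(M)$ has the same orbits as $L$. The stabilizer of $x\in M$ is $L_xE_x$, where $E_x$ is the graph of a homomorphism $V\to T$.
\item For every $\ell$ there is a geodesically complete $M$ with $\dim V=d$.
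\end{enumerate}
\end{restatable}

For $\ell=1$, part (1) says that D'Ambra's compactness theorem holds for all simply connected analytic Lorentzian manifolds of finite volume. Without homogeneity the solvable radical need not be abelian, see Example \ref{ex:radical}.

The manifolds we use for part (3) are non-compact. In most cases this cannot be avoided:

\begin{restatable}{mthm}{thmB}\label{mthm:equality}
There is a compact manifold $M$ as in Theorem \ref{mthm:main} with $\dim V=\ell(\ell-1)/2$ if and only if $\ell\in\{0,1,2,3,7\}$.
\end{restatable}

For the other values of $\ell$ we do not determine the largest $\dim V$ on compact manifolds. Nor do we decide whether the passage to finite index in Theorem \ref{mthm:main}(1) is needed.

For homogeneous $M$, Theorem \ref{mthm:main} leads to a form of \cite[Theorem A]{BGZ1} that has a converse. Such a classification was suggested by Zeghib \cite[final section]{zeghib}. Let $K$ be a simply connected compact Lie group, possibly trivial, and let $N$ be a simply connected homogeneous space of a compact connected Lie group $L_0$. We say that a $(K\times L_0)$-invariant metric $g$ on $K\times N$ is of \emph{cotangent type} if there is a linear map $\xi\mapsto Z_\xi$ from $\fk^*$ to the center of $\fl_0$ such that
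\begin{equation}\label{eq:cotangent}
g(Z_\xi,\cdot)=\xi\quad\text{for all }\xi\in\fk^*.
\end{equation}
Here $Z_\xi$ is read as a vector field on $N$, and $\xi$ as a left-invariant one-form on $K$. By invariance, \eqref{eq:cotangent} is a linear condition on a single tangent space.

\begin{restatable}{mthm}{thmC}\label{mthm:homogeneous}
Every connected, simply connected pseudo-Riemannian homogeneous space $M$ of finite volume is isometric to some $K\times N$ with a metric of cotangent type, in such a way that
\[
\Iso(M)^\circ=(K\ltimes\fk^*)\times L_0 .
\]
Moreover, $\dim K\leq\min\{\ell,\frac14\dim M\}$. Conversely, for every metric of cotangent type the action of $K\times L_0$ extends to an isometric action of $(K\ltimes\fk^*)\times L_0$, and the isometry group is non-compact if $K$ is non-trivial.
\end{restatable}

These results allow us to find the exact range in which the compactness theorems of \cite{dambra} and \cite[Theorem B]{BGZ1} hold.

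\begin{restatable}{mthm}{thmD}\label{mthm:signature}
Let $p,q\geq0$, and let $e\in\{0,1,2\}$ be the number of even entries of $(p,q)$.
\begin{enumerate}
\item There is a compact simply connected analytic manifold of signature $(p,q)$ with non-compact isometry group if and only if $p,q\geq2$ and $p+q\geq9$.
\item There is a homogeneous one if and only if $p,q\geq3$ and $p+q\geq12+3e$.
\end{enumerate}
\end{restatable}

In particular, D'Ambra's example has the smallest possible dimension.

\subsection*{Notations and conventions}

Throughout, $(M,g)$ satisfies the hypotheses of Theorem \ref{mthm:main} and has signature $(p,q)$, so that $\ell=\min\{p,q\}$. We put $n=p+q$, $\Gamma=\Iso(M)$ and $G=\Gamma^\circ$.

The Lie algebra of all Killing fields of $M$, complete or not, is denoted by $\ff$, and its center by $\fz$. For $\fq\subseteq\ff$, we write $\fq(x)\subseteq T_xM$ for the space of values at $x$, and $\fq_x$ for the space of fields in $\fq$ that vanish at $x$. The \emph{$\fq$-leaves} in an open set $U$ are the orbits of the local flows of $\fq$ on $U$.

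By a theorem of Nomizu \cite{nomizu} (see also \cite{gromov}), a Killing field on a connected open subset of the simply connected analytic manifold $M$ extends uniquely to $M$. So every isometry $\gamma$ between connected open sets induces an automorphism $\Ad\gamma=\gamma_*$ of $\ff$. The time-one map of $X\in\ff$, where defined, is written $e^X$. Thus $\Ad e^X=\exp(-\ad X)$.

A subset of a group is called \emph{bounded} if it is relatively compact.

\section{Killing fields on manifolds of finite volume}

\subsection{The regular set}

Let $F\to M$ be the bundle of orthonormal frames. The solder form and the Levi-Civita connection define a parallelism $\varpi$ of $F$ with values in $\fe=\so_{p,q}\ltimes\RR^n$. Local isometries and Killing fields lift to $F$ and preserve $\varpi$. The group $\Gamma$ acts freely and properly on $F$, and the lift of a non-zero Killing field has no zeros.

Let $\kappa_r$ be the map on $F$ formed by the curvature and its derivatives along $\varpi$ up to order $r$. It is equivariant for an algebraic representation of $\OO_{p,q}$. We use the integrability theorem of Nomizu and Gromov in the form \cite[Theorem 2]{pecastaing}: for $r$ large, over a dense open subset of $M$, every vector in $\ker d\kappa_r$ is a value of the lift of a local Killing field. Fix such an $r$.

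Let $\Omega$ be the set of $x\in M$ such that $\ker d\kappa_r$ is spanned by $\ff$ over $x$ and $\dim\fz(x)$ is maximal. Both are maximal rank conditions. Hence $\Omega$ is open and, by analyticity, of full measure. It is invariant under local isometries.

Put $\kappa=\kappa_{r+1}$. Over $\Omega$ this map has constant rank, and the components of its fibers are the $\ff$-leaves in $F$. For a frame $u$ over $x\in\Omega$, define the injective linear map
\[
\eps(u):\ff\to\fe,\qquad X\mapsto\varpi(X(u)).
\]
Its image $\varpi(\ker d_u\kappa_r)$ depends only on $w=\kappa(u)$, and we denote it by $\fe_w$. For local isometries $\gamma$ and for $h\in\OO_{p,q}$,
\begin{equation}\label{eq:eps}
\eps(\gamma u)=\eps(u)\circ\Ad\gamma^{-1},\qquad \eps(uh)=h^{-1}\circ\eps(u).
\end{equation}
So the kernel of the differential of $(\kappa,\eps)$ is spanned by $\fz$, and the components of the fibers of $(\kappa,\eps)$ are the $\fz$-leaves in $F$.

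Let $H_w$ be the stabilizer of $w$ in $\OO_{p,q}$, and let $H_w^1$ be the kernel of its action on $\fe_w$. Both groups are real algebraic and hence have finitely many components. Their Lie algebras are $\eps(u)\ff_x$ and $\eps(u)\fz_x$. In particular,
\begin{equation}\label{eq:kernel}
u\,(H_w^1)^\circ=\{e^Zu\mid Z\in\fz_x\}.
\end{equation}

Fix a Euclidean norm on $\fz$. The subspace $\fz_x$ is constant along each $\fz$-leaf. The quotient norm on $\fz/\fz_x$ makes the leaf a flat Riemannian manifold, whose geodesics are the integral curves of $\fz$.

\begin{lem}\label{lem:leaves}
Let $U\subseteq\Omega$ be open and invariant under an open subgroup $\Gamma'$ of $\Gamma$. For almost every $x\in U$:
\begin{enumerate}
\item The $\fz$-leaf of $x$ in $U$ has finite volume.
\item The stabilizer in $\Gamma'$ of the $\ff$-leaf $O$ of $x$ in $U$ has finite index, and it preserves a finite measure of full support on $O$.
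\end{enumerate}
\end{lem}

\begin{proof}
Orbit spaces of real algebraic actions are countably separated \cite[2.1.14, 3.1.3]{zimmer}. So $\kappa$ induces a $\Gamma'$-invariant Borel map from $U$ to a countably separated space. Its fibers are countable unions of $\ff$-leaves. Disintegrate the volume along this map. By uniqueness, almost every conditional measure is invariant under a countable dense subgroup of $\Gamma'$, and under the local maps $e^X$ for a countable dense set of $X\in\ff$. By continuity it is invariant under $\Gamma'$ and under all local flows of $\ff$.

Almost every $x$ lies in a leaf of positive conditional measure. The measure has full support on that leaf, since the local flows are transitive on it. The $\Gamma'$-translates of the leaf have equal measure, so there are only finitely many. This proves (2).

For (1), argue in the same way with $(\kappa,\eps)$ and the local flows of $\fz$. A finite measure on a $\fz$-leaf that is invariant under these flows is a multiple of the flat volume.
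\end{proof}

\subsection{An abelian ideal}

Put
\[
\fa=\{Y\in\ff\mid Y(x)\in\fz(x)\text{ for all }x\in\Omega\}.
\]
Then $\fa=\fz+\fa_x$ for every $x\in\Omega$. The next lemma is the only place in the proof of parts (1) and (2) of Theorem \ref{mthm:main} where the index enters. It is in the spirit of D'Ambra's argument in \cite{dambra}.

\begin{lem}\label{lem:a}
$\fa$ is a $\Gamma$-invariant abelian ideal of $\ff$, and $\dim\fa_x\leq d$ for all $x\in\Omega$.
\end{lem}

\begin{proof}
Local isometries preserve the distribution $x\mapsto\fz(x)$, so $\fa$ is an invariant ideal. For every $x\in\Omega$ we have $[\fa,\fa]=[\fa_x,\fa_x]\subseteq\ff_x$. Hence $[\fa,\fa]=0$.

A field $Y\in\fa_x$ is determined by the skew endomorphism $J=(\nabla Y)_x$. Near $x$, write $Y=\sum f_iZ_i$ with pointwise independent $Z_i\in\fz$ and $f_i(x)=0$. This shows that the image of $J$ lies in $\fz(x)$. Since $[Y,\fz]=0$, the map $J$ vanishes on $\fz(x)$. Therefore its image lies in the totally isotropic space $I=\fz(x)\cap\fz(x)^\perp$. The skew endomorphisms with image in $I$ form a space isomorphic to $\Lambda^2I$, and $\dim I\leq\ell$.
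\end{proof}

It follows that $\exp(\ad\fa)=1+\ad\fa$. We now show that this group accounts for all the non-compactness of $\Ad\Gamma$. The method is that of Zimmer's embedding theorem and Gromov's centralizer theorem \cite{gromov}.

We need the following form of Furstenberg's lemma, see \cite[Corollary 2.6]{dani} and \cite[\S3.2]{zimmer}. The stabilizer in the projective group of a finite measure on a real projective space is algebraic, and it is a compact extension of the subgroup that fixes the support pointwise. By Chevalley's embedding, this also applies to the action of a real algebraic group on its quotient by an algebraic subgroup.

\begin{prop}\label{prop:Ad}
There is a compact set $C\subset\GL(\ff)$ with $\Ad\Gamma\subseteq C\,(1+\ad\fa)$. Moreover, $\Gamma$ acts on $\fz$ through a finite group.
\end{prop}

\begin{proof}
Let $\mathbf G$ be the Zariski identity component of the Zariski closure of $\Ad\Gamma$. Homomorphisms of real algebraic groups have closed image, so the intersection of two cocompact normal algebraic subgroups of $\mathbf G$ is cocompact. Hence there is a smallest such subgroup $\mathbf N$.

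Take $x$ and $O$ as in Lemma \ref{lem:leaves}, for $U=\Omega$. Let $\Gamma_O$ be the stabilizer of $O$. The Zariski closure of $\Ad\Gamma_O$ contains $\mathbf G$. Choose a frame $u$ over $x$ and put $w=\kappa(u)$. The Zariski closure $\mathbf H$ of $\eps(u)^{-1}H_w\eps(u)$ in $\GL(\ff)$ has Lie algebra $\ad\ff_x$. For $y\in O$, choose a frame $u'$ over $y$ with $\kappa(u')=w$. By \eqref{eq:eps},
\[
O\to\GL(\ff)/\mathbf H,\qquad y\mapsto\eps(u')^{-1}\eps(u)\,\mathbf H
\]
is well defined, continuous and $\Gamma_O$-equivariant. The image of the invariant measure on $O$ has the identity coset in its support. Thus $\mathbf N\subseteq\mathbf H$.

So the Lie algebra of $\mathbf N$ lies in $\ad\ff_x$ for almost every $x$. Each of its elements therefore has the form $\ad Y$, with $Y\in\fz+\ff_x$ for almost every $x$. By continuity $Y\in\fa$. Hence the Hausdorff identity component of $\mathbf N$ lies in $1+\ad\fa$, and the first claim follows.

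The part of $\kappa^{-1}(w)$ over $O$ is a principal $H_w$-bundle, so it has finitely many components. By \eqref{eq:eps}, the restriction of $\eps$ to $\fz$ is constant on each of them. Again by \eqref{eq:eps}, $\Ad\Gamma_O$ restricts to a finite group on $\fz$.
\end{proof}

\section{The isometry group}

The fields in $\fa$ may be incomplete, so they need not generate a subgroup of $\Gamma$. We show that sufficiently many of them become complete on suitable invariant subsets.

\subsection{Tori acting on open subsets}

Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $\fz$. A \emph{toral domain} $(U,T)$ consists of a non-empty connected open set $U\subseteq\Omega$, invariant under an open subgroup of finite index in $\Gamma_0$, and a free action of a torus $T$ on $U$ whose fundamental fields form a subspace $\ft\subseteq\fz$.

Since the volume is finite, each component of an open set that is invariant under a finite index subgroup has a stabilizer of finite index. In particular, any component of $\Omega$ is a toral domain with trivial $T$.

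\begin{lem}\label{lem:torus}
Let $x\in\Omega$ and $\fz_x\subseteq\fz'\subseteq\fz$. Suppose the $\fz'$-leaf of $x$ is compact, of dimension $k$. Then there are $Z_1,\dots,Z_k\in\fz'$, independent at $x$, such that $e^{Z_i}$ is the identity near $x$. They span the Lie algebra of the torus of a toral domain.
\end{lem}

\begin{proof}
The vector group $\fz'$ acts on the leaf, and the stabilizer of $x$ is a lattice modulo $\fz_x$. Let $Z$ be in this stabilizer, $u$ a frame at $x$, and $w=\kappa(u)$. Since $\Ad e^Z=1$, \eqref{eq:eps} gives $e^Zu=uh$ with $h\in H_w^1$. Some power $h^m$, $m\geq1$, lies in $(H^1_w)^\circ$. By \eqref{eq:kernel} there is $Z'\in\fz_x$ such that $e^{mZ-Z'}$ fixes $u$. This local isometry is then the identity near $x$. Applying this to a basis of the lattice gives the $Z_i$.

The flows of the $Z_i$ are defined and commute near the compact leaf for bounded times. By periodicity they define an action of $\RR^k/\ZZ^k$ on an open neighborhood of the leaf in $\Omega$. The union of all open subsets of $\Omega$ on which the $Z_i$ generate such an action is $\Gamma_0$-invariant. Take its component containing $x$, and divide the torus by the finite kernel of the action. An effective torus action is free on a dense open set, and a component of this set is the required domain.
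\end{proof}

Given a toral domain $(U,T)$, let $\Gamma'$ be the stabilizer of $U$ in $\Gamma_0$, and put
\[
\fb=\{Y\in\ff\mid Y(x)\in\ft(x)\text{ for all }x\in U\}.
\]
This is a $\Gamma'$-invariant ideal, and $\fb\subseteq\fa$ by analyticity. The Lie algebra $\ff/\fb$ acts on the manifold $U/T$ and preserves the image of the volume. The proof of the next proposition adapts Mautner's phenomenon to local flows.

\begin{prop}\label{prop:mautner}
If $\dim T$ is maximal among all toral domains, then $\Gamma'$ acts on $\ff/\fb$ through a bounded group.
\end{prop}

\begin{proof}
Suppose not. Then there are $\gamma_i\in\Gamma'$ and $X_i\to0$ in $\ff$ such that $\Ad(\gamma_i)X_i$ converges modulo $\fb$ to some $Y\notin\fb$. By Proposition \ref{prop:Ad} the action on $\ff/\fa$ is bounded, so $Y\in\fa$.

For $x\in U$, let $\rho(x)$ be the supremum of all $s\leq1$ such that, for every $Z\in\fz$ with $|Z|<s$, the integral curve of $Z$ from $x$ exists in $U$ up to time one. The function $\rho$ is positive, lower semicontinuous, and invariant under $\Gamma'$ and $T$. On each $\fz$-leaf it is the minimum of $1$ and the distance to the boundary of the metric completion. So it is continuous along $\fz$-leaves.

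For $X\in\ff/\fb$ put
\[
D(X)=\int|\rho\circ e^X-\rho|,
\]
where the integral is over the domain of $e^X$ in $U/T$. This function is $\Gamma'$-invariant. If $X'\to X$, then $\rho\circ e^{X'}\to\rho\circ e^X$ in $L^1$ on compact subsets of the domain of $e^X$. To see this, approximate $\rho$ in $L^1$ by continuous functions and use that the flows preserve the measure. Thus $D$ is lower semicontinuous. As the total volume is finite and $\rho\leq1$, also $D(X)\to0$ for $X\to0$. Hence, for all $s\in\RR$,
\[
D(sY)\leq\liminf D(s\Ad(\gamma_i)X_i)=\liminf D(sX_i)=0 .
\]

By analyticity, $Y(x)\notin\ft(x)$ almost everywhere. Using Lemma \ref{lem:leaves}, we can therefore choose $x\in U$ such that $Y(x)\notin\ft(x)$, the $\fz$-leaf $\Lambda$ of $x$ in $U$ has finite volume, and $\rho(e^{sY}x)=\rho(x)$ for all rational $s$ for which this is defined in $U$.

Choose $Z\in\fz$ with $Z(x)=Y(x)$. Since $Y$ commutes with $\fz$, we have $Z=Y$ on $\Lambda$. So $\rho$ is a positive constant along the $Z$-orbit of $x$, and this orbit is complete. For $Z'\in\fz$ with $|Z'|<\rho(x)$, the map $e^{Z'}$ is defined on the whole orbit and carries it to another complete $Z$-orbit. Thus $x$ is an interior point of the union of the complete $Z$-orbits in $\Lambda$. Let $\Lambda'$ be the component of this interior that contains $x$.

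The torus $T$ and the flow of $Z$ act isometrically on $\Lambda'$. The isometry group of $\Lambda'$ acts properly and preserves a finite volume, so it is compact. The closure of the group generated by $T$ and the flow of $Z$ is thus a torus. Its fundamental fields commute with the parallel frame given by $\fz$, so they are restrictions of elements of $\fz$. Its orbit through $x$ is therefore a compact leaf of a subspace $\fz'\supseteq\ft+\RR Z+\fz_x$. This leaf has dimension greater than $\dim T$, and Lemma \ref{lem:torus} contradicts the maximality.
\end{proof}

\subsection{A cocompact abelian subgroup}

Let $(U,T)$ be a toral domain with $\dim T$ maximal. Choose $x\in U$ and its $\ff$-leaf $O$ as in Lemma \ref{lem:leaves}. Let $u$ be a frame at $x$, $w=\kappa(u)$, and let $P$ be the $\ff$-leaf of $u$ over $U$. Then $P$ is a connected closed submanifold of $F|_U$, and $P\to O$ is a principal bundle for an open subgroup of $H_w$. The stabilizer $\Gamma''$ of $P$ in $\Gamma'$ is open and of finite index.

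Give $P$ the Riemannian metric induced by $\varpi$ and a Euclidean structure on $\fe$. Since $\Gamma$ acts freely and properly on $F$, the group $\Gamma''$ embeds as a closed subgroup of the Lie group $\Iso(P)$.

Put
\[
\fc=\{Y\in\fa\mid[\ff,Y]\subseteq\fb\}.
\]
As $\fz\subseteq\fc$, we have $\fc=\fz+\fc_x$. The field induced on $O/T$ by an element of $\fc$ commutes with the transitive algebra $\ff/\fb$. So it vanishes everywhere if it vanishes at one point. Consequently $\ft+\fc_x$ is the space of all $Y\in\fc$ that are tangent to the $T$-orbits in $O$. This space is $\Gamma''$-invariant. Its elements are complete on $O$, and hence on $P$. It generates a connected abelian subgroup $A$ of $\Iso(P)$, normalized by $\Gamma''$.

\begin{prop}\label{prop:cocompact}
There is a compact set $C'\subset\Iso(P)$ with $\Gamma''\subseteq C'A$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:mautner}, $\Gamma''$ preserves a Euclidean norm on $\ff/\fb$. The evaluation maps onto the tangent spaces turn it into an invariant Riemannian metric on $O/T$. As $\Gamma''$ also preserves a finite measure of full support, its image in the isometry group of $O/T$ is bounded. So $\Gamma''x$ is relatively compact in $O$.

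Let $(\gamma_i)$ be a sequence in $\Gamma''$. It suffices to make it bounded by multiplying on the right with elements of $A$. By Proposition \ref{prop:Ad},
\[
\Ad\gamma_i=c_i(1+\ad Y_i)
\]
with $(c_i)$ bounded and $Y_i\in\fa$. By Proposition \ref{prop:mautner}, the $\ad Y_i$ are bounded on $\ff/\fb$, so the $Y_i$ are bounded modulo $\fc$. After changing the $c_i$ we may assume $Y_i\in\fc$, and then $Y_i\in\fc_x$, because $\ad\fz=0$.

Put $\delta_i=\gamma_ie^{Y_i}$. Then $\Ad\delta_i=c_i$, and $\delta_iu$ lies over $\gamma_ix$. Write $\delta_iu=u_ih_i$, with $u_i$ in a compact subset of $P$ and $h_i\in H_w$. By \eqref{eq:eps}, $h_i$ acts on $\fe_w$ as $\eps(u_i)c_i\eps(u)^{-1}$, and these maps are bounded in $\GL(\fe_w)$. The algebraic homomorphism $H_w\to\GL(\fe_w)$ has closed image. So $h_i=k_iz_i$ with $(k_i)$ bounded and $z_i\in(H_w^1)^\circ$.

By \eqref{eq:kernel}, $uz_i^{-1}=e^{Z_i}u$ for some $Z_i\in\fz_x\subseteq\fc_x$. Then $\delta_ie^{Z_i}u=u_ik_i$ stays in a compact subset of $P$. Since $\Iso(P)$ acts properly, the sequence $(\gamma_ie^{Y_i}e^{Z_i})$ is bounded.
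\end{proof}

\begin{lem}\label{lem:split}
Let $\Delta$ be a Lie group and $B$ a closed connected abelian normal subgroup with compact quotient. Let $S$ be the maximal torus of $B$. Then $B=S\times V$ and $\Delta=L\ltimes V$, where $V$ is a vector group and $L\supseteq S$ is compact.
\end{lem}

\begin{proof}
The compact group $\Delta/B$ acts on the Lie algebra of $B$ and preserves that of $S$. An invariant complement gives a closed normal vector subgroup $V$ with $B=S\times V$, and $\Delta/V$ is compact. By Iwasawa's theorem, an extension with vector kernel and compact quotient splits \cite[Chapter III]{hochschild}. The compact normal subgroup $S$ fixes a point of the affine space $\Delta/L$, hence every point. So $S\subseteq L$.
\end{proof}

\thmA*

\begin{proof}
(1) Let $\Delta$ be the closure of $\Gamma''A$ in $\Iso(P)$. By Proposition \ref{prop:cocompact}, $\Delta/\overline A$ is compact. The quotient of $\overline A$ by its maximal torus is a vector group in which $\fc_x$ has dense image. By Lemma \ref{lem:a}, its dimension $j$ is at most $d$. Lemma \ref{lem:split} gives $\Delta\cong L\ltimes\RR^j$. This is a closed subgroup of $(L\ltimes\RR^j)\times\RR^{d-j}$, and $\Gamma''$ is closed in $\Delta$.

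(2) Killing fields on compact or geodesically complete manifolds are complete. If $M$ is homogeneous, the fields in $\fz$ are invariant under the transitive group $G$, so they too are complete.

Now assume that the fields in $\fz$ are complete. A $\fz$-leaf of finite volume is then a torus. Apply Lemma \ref{lem:torus} to such a leaf, with $\fz'=\fz$. The isometries $e^{Z_i}$ are the identity on an open set, hence on $M$. So the $Z_i$ generate a torus $T\subseteq G$, central in $G$, with $\ft(y)=\fz(y)$ on a dense open set. The corresponding toral domain has a torus of maximal dimension, and for it
\[
\fb=\fc=\fa=\ft\oplus\fa_x .
\]
The fields in $\fa$ annihilate all smooth $T$-invariant functions. Hence they are tangent to every $T$-orbit, and complete. Thus $A=\exp\fa$ is a normal subgroup of $\Gamma$. Its closure preserves every $T$-orbit and so has Lie algebra $\fa$. Therefore $A$ is closed. Since $\Gamma''$ contains $A$ and is closed in $\Iso(P)$, Proposition \ref{prop:cocompact} shows that $\Gamma/A$ is compact.

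The maximal torus of $A$ has the same orbits as $T$ and acts freely on a dense set. So it equals $T$. Lemma \ref{lem:split} yields $A=T\times V$ and $\Gamma=L\ltimes V$, with $T\subseteq L$ and $\dim V=\dim\fa_x\leq d$.

Let now $x\in M$ be arbitrary. The group $V$ acts on $Tx$ through a homomorphism $V\to T/T_x$, which lifts to $T$. So there is a homomorphism $\varphi:V\to T$ whose graph $E_x=\{\varphi(v)v\mid v\in V\}$ fixes $x$. From $\Gamma=LE_x$ we obtain $\Gamma x=Lx$ and $\Gamma_x=L_xE_x$.

(3) This is Example \ref{ex:sharp} below.
\end{proof}

\section{Metrics on torus bundles}

In the examples of \cite{dambra} and \cite{BGZ1}, the non-compactness comes from gauge transformations of a torus bundle. We use the same mechanism.

Let $M\to B$ be a principal $T$-bundle with connection form $\sigma$. On $B$, take a $\ft^*$-valued one-form $\alpha$, a function $Q$ with values in the symmetric bilinear forms on $\ft$, and a symmetric two-tensor $h$. Suppose that
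\begin{equation}\label{eq:metric}
g=Q(\sigma,\sigma)+2\langle\alpha,\sigma\rangle+h
\end{equation}
is non-degenerate. For $f:B\to\ft$, the gauge transformation $\exp f$ replaces $\sigma$ by $\sigma+df$. So it is an isometry provided that
\begin{equation}\label{eq:gauge}
Q(df(v),\cdot)=0\quad\text{and}\quad\langle\alpha(v),df(v)\rangle=0\qquad\text{for all }v\in TB.
\end{equation}

Consider a $j$-dimensional space of solutions that vanish at a point $b\in B$. At a point over $b$, the isometry $\exp f$ has differential $1+df_b$, and this determines $f$. So we obtain a closed subgroup $\RR^j$ of $\Gamma$. In the situation of Theorem \ref{mthm:main}(2) it acts freely on $\Gamma/L$, whence $\dim V\geq j$.

\begin{example}\label{ex:sharp}
Let $M=\RR^\ell\times(S^3)^\ell$, fibered over $B=\RR^\ell\times(S^2)^\ell$ by Hopf maps with their standard connections. Identify $\ft$ and $\ft^*$ with $\RR^\ell$. Let $x$ be the coordinate on the first factor, and $h_0$ the product of the round metrics on $(S^2)^\ell$. Put
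\[
Q=0,\qquad\alpha=dx,\qquad h=e^{-|x|^2}h_0 .
\]
The metric $g$ is analytic, of signature $(3\ell,\ell)$, and of finite volume. For $S\in\so_\ell$, the function $f(x)=Sx$ satisfies \eqref{eq:gauge}.

The geodesic Hamiltonian is $\langle\xi,\eta\rangle+\frac12e^{|x|^2}\nu$. Here $\xi$ is the momentum conjugate to $x$, $\eta$ is the momentum of the $T$-action, and $\nu$ is the squared $h_0$-norm of the horizontal momentum. The functions $\eta$ and $\nu$ on $T^*(S^3)^\ell$ Poisson commute, so they are conserved. Moreover $\dot x=\eta$ and $\dot\xi=-e^{|x|^2}\nu x$. Hence trajectories stay in compact sets for bounded times, and $M$ is geodesically complete. It follows that $\dim V=\ell(\ell-1)/2$.
\end{example}

\begin{example}\label{ex:octonion}
Let $\ell=3$ or $7$, and view $S^\ell$ as the unit sphere in the quaternions or octonions. We use its classical parallelism by Killing fields, due to Cartan and Schouten. Let $M=S^\ell\times(S^3)^\ell$, and identify $\ft$ and $\ft^*$ with the imaginary elements. Put $Q=0$, $h=h_0$, and $\alpha(v)=v\bar x$ for $v\in T_xS^\ell$. Again $g$ has signature $(3\ell,\ell)$.

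For $S\in\so_{\ell+1}$, the function $f(x)=(Sx)\bar x$ is imaginary. The identity $\langle ab,cb'\rangle+\langle ab',cb\rangle=2\langle a,c\rangle\langle b,b'\rangle$ gives
\begin{align*}
\langle\alpha(v),df(v)\rangle&=\langle v\bar x,(Sv)\bar x\rangle+\langle v\bar x,(Sx)\bar v\rangle\\
&=\langle v,Sv\rangle+2\langle v,Sx\rangle\langle x,v\rangle-|v|^2\langle x,Sx\rangle=0 .
\end{align*}
We have $f(1)=0$ for $S\in\so_\ell$. So $\dim V=\ell(\ell-1)/2$. For $\ell=3$ the manifold is homogeneous, and this remains true if we change the signs of any of the three summands of $h_0$.
\end{example}

\begin{example}\label{ex:dambra}
The following is modeled on D'Ambra's example. Let $(X,h)$ be a compact simply connected analytic pseudo-Riemannian manifold of dimension $m$ with $b_2(X)\geq2$. Let $M$ be a principal $T^3$-bundle over $B=S^2\times X$ whose Chern classes are part of a basis of $H^2(B,\ZZ)$. Then $M$ is simply connected. For $x\in S^2\subset\RR^3=\ft$, put
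\[
Q=\pm\langle x,\cdot\rangle^2,\qquad\alpha=x\times dx,\qquad f(x)=x .
\]
Then \eqref{eq:gauge} holds, so $\Iso(M)$ is non-compact. The signature of $g$ is that of $h$ plus $(3,2)$ or $(2,3)$.

Every signature with $p,q\geq2$ and $p+q=m+5\geq9$ arises in this way. For even $m$, take $X=(S^2)^{m/2}$ with suitable signs on the factors. For odd $m$ it suffices to take $X$ parallelizable. For $m\geq7$, use $S^3\times(S^2)^{(m-3)/2}$. For $m=5$, use the connected sum of three copies of $S^2\times S^3$. It is stably parallelizable with vanishing Kervaire semicharacteristic, hence parallelizable \cite{BK}. The bundle, $\sigma$ and $h$ can be taken analytic by the Morrey--Grauert approximation theorem.
\end{example}

\begin{example}\label{ex:radical}
In Example \ref{ex:octonion} with $\ell=3$, replace $h_0$ by $\lambda h_0$, where $\lambda(x)=2+\langle xi\bar x,i\rangle$. The right translations of the first factor preserve $\alpha$, and those that preserve $\lambda$ form a circle $S^1\subseteq G$. We claim that the solvable radical of $G$ is not abelian.

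Let $Y_f$ be the Killing field of one of the solutions $f$. At a generic point $y$, the field $Y_f-f(y)$ vanishes and has nilpotent derivative. Since $\Gamma_y=L_y\ltimes E_y$ with $L_y$ compact and $E_y$ unipotent, this field lies in $\fa$. Varying $y$ and $f$, we see that $\fa$ contains all $Y_f$ and the Lie algebra of $T^3$. So $T^3$ lies in the maximal torus of $\exp\fa$ and is central in $G$.

Hence $G$ preserves $\alpha=g(\ft,\cdot)$ and acts on the first factor by right translations. It also preserves the image of the volume, which has density $\lambda^3$ up to a constant. So it acts through $S^1$. A Levi factor therefore commutes with the $Y_f$, while $S^1$ does not. As the $Y_f$ lie in the radical, the claim follows.
\end{example}

\section{Compact manifolds}

In this section $M$ is compact. We keep the notation $\Gamma=L\ltimes V$ and $\exp\fa=T\times V$ from the proof of Theorem \ref{mthm:main}(2), and we identify $V$ with its Lie algebra. Let $\theta$ be the $\ft^*$-valued one-form given by $\langle\theta(v),Z\rangle=g(v,Z)$. The first assertion below is an infinitesimal form of a result of Haefliger and Salem \cite{HS}.

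\begin{lem}\label{lem:f}
For $Y\in\fa$ there is a unique smooth function $f:M\to\ft$ such that, for every $x$, the fields $Y$ and $f(x)$ agree at $x$. It is $T$-invariant. Moreover:
\begin{enumerate}
\item $\langle\theta(v),df(v)\rangle=0$ for all $v\in TM$.
\item The endomorphism $v\mapsto df(v)(x)$ of $T_xM$ is skew and vanishes on $\ft(x)$. If $Y\notin\ft$, it is non-zero for every $x$.
\item If $Z\in\ft$ is non-zero and $g(Z,Z)=0$ on $M$, then $Z$ has no zeros.
\end{enumerate}
\end{lem}

\begin{proof}
Uniqueness and invariance hold because $T$ acts freely on a dense set. By the slice theorem there are coordinates $(t,y,z)\in\RR^a\times\RR^b\times\mathbb C^m$ near $x$ in which a complement of $\ft_x$ is spanned by the $\partial_{t_i}$, and $Z\in\ft_x$ is given by $\sum\chi_j(Z)R_j$. Here $R_j$ is the rotation field in $z_j$, and $\chi:\ft_x\to\RR^m$ is injective.

The field $Y$ annihilates $y$ and the $|z_j|^2$. Hence $Y=\sum a_i\partial_{t_i}+\sum h_jR_j$ with smooth coefficients. The vector $(h_j)$ lies in the image of $\chi$ wherever all $z_j\neq0$, and so everywhere. This gives $f$.

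Claim (1) is the Killing equation for $Y$. The endomorphism in (2) is the derivative at $x$ of the Killing field $Y-f(x)$, which vanishes at $x$. For (3), suppose $Z(x)=0$. Then $J=(\nabla Z)_x$ is skew, non-zero and semisimple. But $g(Z,Z)=0$ implies $g(Jv,Jv)=0$ for all $v$, that is, $J^2=0$.
\end{proof}

We will use the following consequence of the theorems of Reeb and Ehresmann. Let $\Psi$ be a $T$-invariant map of constant rank $m$ on $M$. The components of its fibers form a foliation with compact leaves and trivial holonomy. So $\Psi$ is the composition of a fiber bundle $M\to\Sigma$ with connected fibers and an immersion of $\Sigma$. The base $\Sigma$ is a closed simply connected $m$-manifold. A $T$-invariant horizontal distribution provides $T$-equivariant local trivializations.

\subsection{The smallest dimension}

\begin{prop}\label{prop:nine}
If $\Iso(M)$ is non-compact, then $n\geq9$.
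\end{prop}

\begin{proof}
Suppose $n\leq8$. Let $f$ belong to a non-zero element of $V$. Let $m$ be the maximal rank of $df$, and $k=\dim T$. This rank is attained at points with $\ft_x=0$. By Lemma \ref{lem:f}(2), $m$ is even and positive, $m\leq k$, and $m+k\leq n$. So either $m=k=4$ and $n=8$, or $m=2$.

In the first case, $\ft(x)$ is both the image and part of the kernel of a skew map, for $x$ in an open set. So $\ft(x)$ is totally isotropic there, and by analyticity everywhere. By Lemma \ref{lem:f}(3), $T$ acts locally freely, and $\theta$ identifies $T_xM/\ft(x)$ with $\ft^*$. The finite stabilizer of $x$ in $T$ acts trivially on this quotient and on $\ft(x)$, so it is trivial. Thus $M/T$ is a closed simply connected four-manifold, parallelized by $\theta$. This is impossible, as its Euler characteristic is at least two.

In the second case, $df$ has rank two at every point $x$, even modulo $\ft_x$. So $f$ factors through a bundle $M\to S^2$ and an immersion $\iota:S^2\to\ft$. The fiber $\Phi$ is closed, connected and orientable, with $\dim\Phi\leq6$ and cyclic fundamental group.

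Every isotropy algebra $\ft_x$ occurs in every fiber. Hence $\iota$ remains an immersion modulo $\ft_x$, which forces $\dim\ft/\ft_x\geq3$. There are finitely many isotropy algebras, so some three-dimensional subtorus of $T$ acts locally freely on $\Phi$. The quotient $X$ is a closed oriented orbifold of dimension at most three. Poincar\'e duality gives $b_2(X)\leq b_1(X)+1$. From the exact sequence in real cohomology
\[
0\to H^1(X)\to H^1(\Phi)\to\RR^3\to H^2(X)
\]
we obtain $3\leq b_1(\Phi)-b_1(X)+b_2(X)\leq2$, a contradiction.
\end{proof}

\subsection{The case of equality}

\begin{lem}\label{lem:Sigma}
Suppose $\ell\geq3$ and $\dim V=\ell(\ell-1)/2$. Then there are a closed simply connected $\ell$-manifold $\Sigma$, an $\ell$-dimensional vector space $\fn$, a coframe $\alpha:T\Sigma\to\fn^*$, and a vector space $\mathcal F$ of smooth functions $\Sigma\to\fn$, with the following property. At every point, the maps $df\circ\alpha^{-1}$ with $f\in\mathcal F$ are exactly the skew maps $\fn^*\to\fn$.
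\end{lem}

\begin{proof}
The set $M_0=\{x\mid\ft_x=0\}$ is open, dense and connected. For $x\in M_0$, let $\fn^x\subseteq\ft$ be the kernel of the form induced by $g_x$ on $\ft$, and put $\bar\theta(v)=\theta(v)|_{\fn^x}$. By Lemma \ref{lem:f}(2),
\begin{equation}\label{eq:omega}
df_x=\omega\circ\bar\theta\quad\text{with }\omega\in\Lambda^2\fn^x,
\end{equation}
and the resulting map $V\to\Lambda^2\fn^x$ is injective. By assumption it is bijective and $\dim\fn^x=\ell$. So the $\fn^x$ form a smooth subbundle of $M_0\times\ft$.

Let $\eta$ be a local section of its annihilator, and put $a(v)=d\eta(v)|_{\fn^x}$. The exterior derivative of $\langle\eta,df\rangle=0$, taken for all $f$, gives
\[
a(v)\wedge\bar\theta(v')=a(v')\wedge\bar\theta(v).
\]
Since $\bar\theta$ is onto, $a$ vanishes on $\ker\bar\theta$. So $a=S\circ\bar\theta$ for an endomorphism $S$ with $S\xi\wedge\zeta+\xi\wedge S\zeta=0$ for all $\xi,\zeta$. For $\ell\geq3$ this implies $S=0$. Hence $\fn^x=\fn$ does not depend on $x$.

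By continuity, all $df$ take values in $\fn$ on the whole of $M$, and $\fn(x)$ is always totally isotropic. By Lemma \ref{lem:f}(3), $\dim\fn(x)=\ell$ for all $x\in M$. So at every point $\bar\theta:T_xM\to\fn^*$ is onto, \eqref{eq:omega} holds with $\fn$ in place of $\fn^x$, and $V\to\Lambda^2\fn$ is bijective.

The functions $f$ belonging to a basis of $V$ thus form a map of constant rank $\ell$, whose differential has kernel $\ker\bar\theta$. Let $M\to\Sigma$ be the associated bundle. After subtracting their values at a base point, the functions belonging to $V$ descend to a space $\mathcal F$ of functions $\Sigma\to\fn$.

At each point over $b\in\Sigma$, the form $\bar\theta$ induces an isomorphism $T_b\Sigma\to\fn^*$. By Lemma \ref{lem:f}(1), two of these differ by an automorphism $S$ with $\omega(\xi,S\xi)=0$ for all $\omega\in\Lambda^2\fn$ and $\xi\in\fn^*$. Such an $S$ is a scalar. Rescale the isomorphisms to have norm one for auxiliary metrics on $\Sigma$ and $\fn^*$. They are then constant along the connected fibers, and define $\alpha$.
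\end{proof}

The remaining step is a version of the classical fact that a connection with the maximal number of linear first integrals is projectively flat.

\thmB*

\begin{proof}
For $\ell\leq1$, take a left-invariant metric on $S^3$. For $\ell=2$ use Example \ref{ex:dambra}, and for $\ell=3,7$ use Example \ref{ex:octonion}.

Conversely, suppose equality holds with $\ell\geq4$, and apply Lemma \ref{lem:Sigma}. For $\xi\in\fn^*$ and $f\in\mathcal F$, put $E_\xi=\alpha^{-1}(\xi)$ and $f_\xi=\langle\xi,f\rangle$. Then $E_\xi f_\zeta=-E_\zeta f_\xi$. The rule $\nabla_{E_\xi}E_\zeta=\frac12[E_\xi,E_\zeta]$ defines a torsion-free connection on $\Sigma$, whose geodesics are the integral curves of the $E_\xi$.

The vector $df(E_\xi)$ vanishes exactly at the critical points of $f_\xi$. Since $E_\xi f_\xi=0$, the flow of $E_\xi$ preserves this set. Therefore a geodesic that is tangent to $\ker df$ at one point lies in a level set of $f$.

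Let $\Pi\subset T_b\Sigma$ be a plane, and consider all $f\in\mathcal F$ with $df|_\Pi=0$. As $\ell\geq4$, the kernels of their differentials at $b$ intersect in $\Pi$. So near $b$ their common level set lies in a surface. It also contains $\exp_b\Pi$. Hence it is a surface near $b$, and by the previous paragraph it is totally geodesic.

Thus every tangent plane is tangent to a totally geodesic surface, and the curvature of $\nabla$ satisfies $R(v,v')v\in\RR v+\RR v'$ for all $v,v'$. The curvature tensors with this property form a proper $\GL_\ell(\RR)$-submodule that contains the pure trace tensors, and the trace-free tensors form an irreducible module. So the projective Weyl tensor vanishes. By Weyl's theorem, $\nabla$ is projectively flat.

Since $\Sigma$ is closed and simply connected, the developing map $\Sigma\to S^\ell$ is a diffeomorphism. So $S^\ell$ is parallelizable, and $\ell=7$ by the theorem of Bott, Milnor and Kervaire \cite{BM,kervaire}.
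\end{proof}

\section{Homogeneous spaces}

We use a theorem of Bre\v sar and Zhao \cite[Theorem 3.2]{BZ}. Let $\fl$ be a Lie algebra and $W$ an $\fl$-module without non-zero $[\fl,\fl]$-invariants. Then every linear map $\beta:\fl\to W$ with $X\cdot\beta(X)=0$ for all $X$ is a homomorphism of modules. For $\fl=\so_3$, compare the skew pairings of \cite{BGZ1,BGZ2}.

We also need a rank inequality of a kind familiar from rational homotopy theory. Here is a direct proof.

\begin{lem}\label{lem:rank}
Let $N=L_0/H$ be simply connected, with $L_0$ compact and connected. Put $\delta=\rk L_0-\rk H$. Then $\dim N=3\delta+2j$ for some integer $j\geq0$.
\end{lem}

\begin{proof}
Choose Cartan subalgebras $\fs_H\subseteq\fs$ of $\fh$ and $\fl_0$. Let $r_H$ and $r$ be the numbers of pairs of opposite roots. Then $\dim N=\delta+2(r-r_H)$. As $N$ is simply connected, $\fl_0=[\fl_0,\fl_0]+\fh$. So $r$ coroots of $\fl_0$, one from each pair, span the $\delta$-dimensional space $\fs/\fs_H$.

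A root vector of $\fh$ for a root $\mu$ has the form $X=\sum c_\lambda X_\lambda$, summed over the roots $\lambda$ of $\fl_0$ that restrict to $\mu$. The element $[X,\bar X]$ lies in the complexification of $\fs_H$, so it equals its Cartan component $\sum|c_\lambda|^2[X_\lambda,\bar X_\lambda]$. This is a non-trivial relation between coroots modulo $\fs_H$. Different pairs $\pm\mu$ give relations with disjoint supports. Hence $\delta\leq r-r_H$.
\end{proof}

\thmC*

\begin{proof}
By Theorem \ref{mthm:main}(2), $L^\circ$ is transitive and $M$ is compact. Since $M$ is simply connected, $[L^\circ,L^\circ]$ is transitive as well.

Let $Y\in V$ have the function $f$ of Lemma \ref{lem:f}. For $X\in\fl$, the field $[X,Y]$ has the function $Xf$. If $Y$ commutes with $[\fl,\fl]$, then $f$ is constant, and $Y\in\ft\cap V=0$. Moreover, Lemma \ref{lem:f}(1) gives $g([X,Y],X)=0$.

Fix $x\in M$, and define $\beta:\fl\to V^*$ by $\beta(X)(Y)=g_x(X,Y)$. By the above and the theorem of Bre\v sar and Zhao, $\beta$ is equivariant. The kernel of its transpose $V\to\fl^*$ is an $L^\circ$-invariant space of fields that vanish at $x$, so it is zero. As $V$ has no $[\fl,\fl]$-invariants, there is a decomposition into ideals $\fl=\fk\times\fl_0$, with $\fk$ semisimple, such that the transpose identifies $V$ with the annihilator $\fk^*$ of $\fl_0$. In particular $\fl_x\subseteq\ker\beta=\fl_0$.

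Let $K$ and $L_0$ be the corresponding compact connected subgroups, and $N=L_0x$. The map $K\times N\to M$, $(k,y)\mapsto ky$, is an equivariant map between homogeneous spaces of $K\times L_0$ with the same isotropy algebra. So it is a covering, and hence a diffeomorphism. It follows that $K$ and $N$ are simply connected, that $K\cap L_0$ is trivial, and that $G=(K\ltimes\fk^*)\times L_0$.

If $\xi\in\fk^*$ corresponds to $Y\in V$, put $Z_\xi=f(x)\in\ft$. This element is central in $\fl_0$, and $g_x(Z_\xi,X)=g_x(Y,X)=\xi(X)$ for all $X\in\fl$. Thus \eqref{eq:cotangent} holds at $x$, and by invariance everywhere.

The $Z_\xi$ span a totally isotropic subspace of dimension $\dim K$, so $\dim K\leq\ell$. The central torus $T\subseteq L_0$ acts freely, so it meets the stabilizer $H$ of $x$ in $L_0$ trivially. In the notation of Lemma \ref{lem:rank},
\begin{equation}\label{eq:count}
\dim K\leq\dim T\leq\delta,\qquad n=\dim K+3\delta+2j .
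\end{equation}
Hence $n\geq4\dim K$.

Conversely, let $g$ be of cotangent type. For $\xi\in\fk^*$, let $Y_\xi$ be the vector field that agrees at $(k,y)$ with $f(k)=Z_{\xi\circ\Ad k}$. If a tangent vector $v$ has $K$-component $kX$, $X\in\fk$, then
\[
g(df(v),v)=\xi(\Ad(k)[X,X])=0 .
\]
So $Y_\xi$ is a Killing field, and it is non-zero for $\xi\neq0$. These fields commute with each other and with $L_0$, and $K$ acts on them by the coadjoint representation. This gives the required action. For $\xi\neq0$ the operator $\ad Y_\xi$ is nilpotent and non-zero on $\fk\ltimes\fk^*$. This cannot happen inside the Lie algebra of a compact group.
\end{proof}

\thmD*

\begin{proof}
(1) The conditions are necessary by Theorem \ref{mthm:main} and Proposition \ref{prop:nine}. They are sufficient by Example \ref{ex:dambra}.

(2) Let $M$ be homogeneous with non-compact isometry group. Then $V\neq0$, so $K$ is non-trivial and $\ell\geq\dim K\geq3$. We use \eqref{eq:count}. If $\delta\geq5$, then $n\geq18$. If $\delta=4$, then $\dim K=3$ because $K$ is semisimple. In this case $n$ is odd, $e=1$ and $n\geq15$.

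If $\delta=3$, then $\dim K=\dim T=3$ and $n\geq12$. Let $S$ be a maximal torus of $H$. Then $TS$ is a maximal torus of $L_0$. Since $T$ is central, the fixed space of $S$ in $T_xM$ is $\fk(x)\oplus\ft(x)$. This space is non-degenerate, and $\ft(x)$ is totally isotropic, so it has signature $(3,3)$. Its orthogonal complement is the sum of an $S$-invariant positive and an $S$-invariant negative subspace. Neither contains non-zero fixed vectors, so both have even dimension. Hence $e=0$. This proves necessity.

For existence, Example \ref{ex:octonion} with $\ell=3$ gives homogeneous metrics on $(S^3)^4$ with non-compact isometry group in all signatures $(3+2a,3+2b)$ with $a,b\geq0$ and $a+b=3$. Products with round two-spheres of either sign settle the case $e=0$.

The sphere $S^3$ has left-invariant metrics of every signature, so we may also add any signature of total dimension three. Let $e=1$, say with $p$ even. Subtracting $(3,0)$ if $p\geq6$, or $(1,2)$ if $p=4$, reduces to the case $e=0$. If $e=2$, subtracting $3$ from the larger of $p$ and $q$ reduces to the case $e=1$.
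\end{proof}

\end{document}
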